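\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}
\title{A short proof of the tail asymptotics\\ for an excursion in a trap of random size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gantert and Klenke proved that the time a biased random walk needs to leave a trap of
geometrically distributed size has a power tail, modulated by an explicit multiplicatively
periodic function. We give a short and elementary proof. The excursion lengths for all trap
sizes are realized as partial sums of one supercritical Galton-Watson process, and the tail
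is read off from the martingale limit of that process.
\end{abstract}

\section{Introduction and Main Result}
\subsection{Introduction}

This note is about the time $T$ that a biased random walk loses in a dead end whose depth is
geometrically distributed. Such dead ends slow down biased walks on percolation clusters and
on Galton-Watson trees with leaves; see \cite{BF} for a survey. One more unit of depth
multiplies the typical duration of a long visit by a fixed factor. Since depths are integers,
this factor remains visible in the tail of $T$ as an oscillation. On trees, Ben Arous,
Fribergh, Gantert and Hammond \cite{BFGH} showed that this effect leads to limit laws along
subsequences. In their study of a percolation model on the ladder graph, L\"ubbers and Meiners
\cite{LM} found the order of the tail of $T$ and expected that it is not regularly varying.

Gantert and Klenke \cite{GK} confirmed this by computing the exact asymptotics, which is
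Theorem~\ref{T:main} below. Theirs is the only earlier proof known to us. Like the argument in
\cite{BFGH}, it cuts the path at its visits to the bottom of the trap. The way in and the way
out are shown to be negligible, and the excursions from the bottom are replaced by their mean
length. This involves $h$-transforms, a convex comparison of branching processes and
exponential deviation bounds. The resulting series is analysed by Mellin inversion and
residue calculus.

Here we count edge crossings from the entrance of the trap instead. These form a
Galton-Watson process, by a classical correspondence that goes back to Harris \cite{Harris};
see also \cite{Dwass,KKS}. The correspondence is mentioned in the introduction of \cite{GK},
and it is used there to bound the excursions from the bottom, for which the branching process
is subcritical. Seen from the entrance, the process is supercritical, and the size of the trap
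only determines how many generations are counted. The martingale convergence theorem then
treats the whole excursion at once, with no conditioned walks and no error terms to estimate.

The other ingredients have precedents, too. The generation sizes for geometric offspring are
computed in \cite[Section I.4]{AN}. Reed and Hughes \cite{RH} observed that a Galton-Watson
process killed at a random time gives rise to a power law with log-periodic oscillations. A
two-sided series like \eqref{E:h} below arises from averaging over the depth in \cite{BFGH}.
Our contribution is to combine these ideas into a short proof. We prove everything we need,
apart from textbook facts of probability and analysis.

\subsection{Main result}

Fix $\beta>1$ and $\alpha\in(0,1)$. For $k\geq1$, let $\P_k$ be the law of the nearest
neighbour walk $X$ on $\{0,\ldots,k\}$ that starts at $0$, is reflected at $0$ and at $k$, and
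from every other site steps to the right with probability $\beta/(1+\beta)$ and to the left
with probability $1/(1+\beta)$. Let $T:=\inf\{t>0:X_t=0\}$. Under $\P_0$, put $T:=0$. The
trap of random size is described by
\begin{equation}
\label{E:mix}
\PP:=(1-\alpha)\sum_{k=0}^\infty\alpha^k\,\P_k.
\end{equation}
We use the constants
\[
\varrho:=-\frac{\log\alpha}{\log\beta},\qquad
p:=\frac{\beta-1}{\beta},\qquad
\lambda:=\frac{(\beta-1)^2}{2\beta},\qquad
\chi_\ell:=\varrho+\frac{2\pi i\ell}{\log\beta}\quad(\ell\in\Z).
\]
Thus $\alpha=\beta^{-\varrho}$. Let $c_\ell:=2|\Gamma(\chi_\ell)|/\Gamma(\varrho)$, and let
$d_\ell$ be the argument of $\Gamma(\chi_\ell)$, taken modulo $2\pi$. For $t>0$, define
\begin{equation}
\label{E:g}
g(t):=\frac{p\,(1-\alpha)\,\Gamma(\varrho)}{\lambda^{\varrho}\log\beta}
\left[1+\sum_{\ell=1}^\infty c_\ell
\cos\left(2\pi\ell\,\frac{\log t}{\log\beta}-d_\ell\right)\right].
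\end{equation}
Then $g(\beta t)=g(t)$, and we will see in Lemma~\ref{L:fourier} that $g$ is continuous,
strictly positive and not constant.

\begin{theorem}[Gantert and Klenke {\cite[Theorem 1.1]{GK}}]
\label{T:main}
For all $\beta>1$ and $\alpha\in(0,1)$,
\[
\lim_{t\to\infty}\frac{t^\varrho\,\PP[T>t]}{g(\lambda t)}=1.
\]
\end{theorem}

\subsection{Outline}

In Section~\ref{S:branching}, we write $T$ as twice the population of the first $k$
generations of a branching process. In Section~\ref{S:large}, we deduce that
$\P_k[T>x\beta^k]$ tends to $pe^{-\lambda x}$ and obeys an exponential bound that is uniform
in $k$. In Section~\ref{S:random}, we sum over $k$ by dominated convergence. The limit is a
periodic function whose Fourier series is \eqref{E:g}.

\section{Proofs}

\subsection{The excursion as a branching process}
\label{S:branching}

Under a probability measure $\P$, let $(Z_n)_{n\in\N_0}$ be a Galton-Watson process with
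$Z_0=1$ and offspring law
\begin{equation}
\label{E:offspring}
\P[Z_1=m]=\frac{1}{1+\beta}\left(\frac{\beta}{1+\beta}\right)^m,\qquad m\in\N_0.
\end{equation}
This law has mean $\beta$. Put $S_0:=0$ and $S_k:=2(Z_0+\ldots+Z_{k-1})$ for $k\geq1$.

\begin{lemma}
\label{L:harris}
For every $k\in\N_0$, the law of $T$ under $\P_k$ is the law of $S_k$.
\end{lemma}

\begin{proof}
Both variables equal $0$ if $k=0$, and both equal $2$ if $k=1$. Let $k\geq2$. The walk steps
from $0$ to $1$, makes some number $\xi$ of excursions from $1$ to the right, and steps back
to $0$. Hence
\[
T=2+T^{(1)}+\ldots+T^{(\xi)},
\]
where the $T^{(j)}$ are the lengths of these excursions. By the strong Markov property, $\xi$
has the law \eqref{E:offspring}, and given $\xi$, the $T^{(j)}$ are independent and
distributed like $T$ under $\P_{k-1}$. Splitting the population into the ancestor and the
families of its children gives the same recursion,
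\[
S_k=2+S_{k-1}^{(1)}+\ldots+S_{k-1}^{(Z_1)},
\]
where, given $Z_1$, the $S_{k-1}^{(j)}$ are independent copies of $S_{k-1}$. The claim follows
by induction.
\end{proof}

\subsection{The time spent in a large trap}
\label{S:large}

The sequence $W_n:=\beta^{-n}Z_n$ is a nonnegative martingale, so it converges almost surely
to a finite limit $W$.

\begin{lemma}
\label{L:W}
We have $\P[W>x]=pe^{-px}$ for all $x\geq0$, and $\E[e^{pW_n/2}]\leq4$ for all $n\in\N_0$.
\end{lemma}

\begin{proof}
For $s\in[0,1)$, let $f_n(s):=\E[s^{Z_n}]$. This is the $n$th iterate of
$f_1(s)=1/(1+\beta-\beta s)$. Let $p_n:=(1+\beta^{-1}+\ldots+\beta^{-n})^{-1}$, so that
$p_0=1$ and $p_n\downarrow p$. Iterating the identity
\[
\frac{1}{1-f_1(s)}=1+\frac{\beta^{-1}}{1-s}
\qquad\text{gives}\qquad
\frac{1}{1-f_n(s)}=\sum_{j=0}^{n-1}\beta^{-j}+\frac{\beta^{-n}}{1-s}
=\frac{1}{p_n}+\frac{\beta^{-n}s}{1-s}.
\]
Therefore
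\[
\sum_{m=0}^\infty\P[Z_n>m]\,s^m=\frac{1-f_n(s)}{1-s}=\frac{p_n}{1-(1-p_n\beta^{-n})s}.
\]
Comparing the coefficients for $m=\lfloor x\beta^n\rfloor$, we find (with $0^0=1$)
\[
\P[W_n>x]=p_n\big(1-p_n\beta^{-n}\big)^{\lfloor x\beta^n\rfloor},\qquad x\geq0.
\]
The right hand side tends to $pe^{-px}$, which identifies the law of $W$. It is also at most
$\exp(-p\beta^{-n}\lfloor x\beta^n\rfloor)\leq e^{1-px}$, so
\[
\E\big[e^{pW_n/2}\big]=1+\frac p2\int_0^\infty e^{px/2}\,\P[W_n>x]\,dx\leq1+e\leq4.\qedhere
\]
\end{proof}

\begin{proposition}
\label{P:large}
For every $x>0$,
\[
\lim_{k\to\infty}\P_k[T>x\beta^k]=pe^{-\lambda x}
\qquad\text{and}\qquad
\sup_{k\in\N_0}\P_k[T>x\beta^k]\leq4e^{-\lambda x/2}.
\]
\end{proposition}

\begin{proof}
Let
\[
V_k:=\frac{\beta-1}{2}\,\beta^{-k}S_k=\sum_{j=1}^k(\beta-1)\beta^{-j}\,W_{k-j}.
\]
Since $\lambda=p(\beta-1)/2$, Lemma~\ref{L:harris} gives
$\P_k[T>x\beta^k]=\P[pV_k>\lambda x]$.

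The weights $(\beta-1)\beta^{-j}$, $j\geq1$, add up to $1$. Almost surely, the sequence
$(W_n)$ is bounded and tends to $W$, and hence $V_k\to W$. By Lemma~\ref{L:W}, $W$ has no atom
in $(0,\infty)$. Thus $\P[pV_k>\lambda x]\to\P[pW>\lambda x]=pe^{-\lambda x}$.

Moreover, $V_k$ is a convex combination of $W_0,\ldots,W_{k-1}$ and the constant $0$. By
convexity of the exponential function and Lemma~\ref{L:W}, we get $\E[e^{pV_k/2}]\leq4$.
Markov's inequality now yields the uniform bound.
\end{proof}

\subsection{The average over the size of the trap}
\label{S:random}

Proposition~\ref{P:large} and \eqref{E:mix} suggest comparing $\PP[T>t]$ with
\begin{equation}
\label{E:h}
h(t):=p\,(1-\alpha)\sum_{j\in\Z}\alpha^j\exp\big(-\lambda t\beta^{-j}\big),\qquad t>0.
\end{equation}
The terms decay geometrically as $j\to\infty$ and doubly exponentially as $j\to-\infty$,
locally uniformly in $t$. So $h$ is finite, continuous and strictly positive. The next lemma
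is an instance of Poisson summation.

\begin{lemma}
\label{L:fourier}
The series \eqref{E:g} converges absolutely, and $g(\lambda t)=t^\varrho h(t)$ for all $t>0$.
The function $g$ is continuous, strictly positive and not constant.
\end{lemma}

\begin{proof}
Write $\lambda t=\beta^y$ with $y\in\R$. Since $\alpha=\beta^{-\varrho}$, we have
\[
t^\varrho h(t)=\frac{p\,(1-\alpha)}{\lambda^\varrho}\,H(y),
\qquad\text{where}\quad
H(y):=\sum_{j\in\Z}\beta^{\varrho(y-j)}\exp\big(-\beta^{y-j}\big).
\]
The function $H$ is continuous and has period $1$. Integrating term by term and then
substituting $x=\beta^y$, we obtain its Fourier coefficients
\[
\int_0^1H(y)\,e^{-2\pi i\ell y}\,dy
=\int_{-\infty}^\infty\beta^{\varrho y}\exp(-\beta^y)\,e^{-2\pi i\ell y}\,dy
=\frac{\Gamma(\chi_{-\ell})}{\log\beta},\qquad\ell\in\Z.
\]
They are absolutely summable, because
\[
|\Gamma(\chi_\ell)|=\frac{|\Gamma(\chi_\ell+2)|}{|\chi_\ell(\chi_\ell+1)|}
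\leq\frac{\Gamma(\varrho+2)}{|\chi_\ell|^2}.
\]
Hence $H$ equals its Fourier series everywhere. As $\Gamma(\chi_{-\ell})$ is the complex
conjugate of $\Gamma(\chi_\ell)$, pairing the terms $\ell$ and $-\ell$ gives
\[
H(y)=\frac{\Gamma(\varrho)}{\log\beta}
\left[1+\sum_{\ell=1}^\infty c_\ell\cos(2\pi\ell y-d_\ell)\right].
\]
This proves $g(\lambda t)=t^\varrho h(t)$, so $g$ inherits continuity and positivity from $h$.
Since $\Gamma$ has no zeros, no Fourier coefficient of $H$ vanishes, and $g$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For $n\in\N_0$ and $u\in[1,\beta]$, let $h_n(u):=\alpha^{-n}\,\PP[T>u\beta^n]$. Substituting
$k=n+j$ in \eqref{E:mix} gives
\[
h_n(u)=(1-\alpha)\sum_{j=-n}^\infty\alpha^j\,
\P_{n+j}\big[T>(u\beta^{-j})\,\beta^{n+j}\big].
\]
Apply Proposition~\ref{P:large} with $x=u\beta^{-j}$. As $n\to\infty$, the $j$th summand
tends to $p\,\alpha^j\exp(-\lambda u\beta^{-j})$. For every $n$, it is at most
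$4\alpha^j\exp(-\lambda u\beta^{-j}/2)$, which is summable over $j\in\Z$ since
$h(u/2)<\infty$. By dominated convergence, $h_n(u)\to h(u)$.

Monotone functions that converge pointwise on a compact interval to a continuous limit
converge uniformly. Each $h_n$ is nonincreasing, and $h$ is continuous and strictly positive.
Hence $h_n/h\to1$ uniformly on $[1,\beta]$.

Finally, write $t\geq1$ as $t=u\beta^n$ with $n\in\N_0$ and $u\in[1,\beta)$. Then
$t^\varrho=u^\varrho\alpha^{-n}$, and $g(\lambda t)=g(\lambda u)=u^\varrho h(u)$ by
periodicity and Lemma~\ref{L:fourier}. Consequently,
\[
\frac{t^\varrho\,\PP[T>t]}{g(\lambda t)}=\frac{h_n(u)}{h(u)}\longrightarrow1
\qquad\text{as }t\to\infty.\qedhere
\]
\end{proof}

\end{document}
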